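\documentclass[11pt,leqno]{article}
\usepackage{mathrsfs,amssymb,amsthm,amsmath}
\usepackage[round]{natbib}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\D{\mathscr{D}}
\def\Sn{\mathscr{S}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\PD{\mathrm{PD}}
\def\Ni{\nabla_{\infty}}
\def\Nic{\overline{\nabla}_{\infty}}
\def\eps{\varepsilon}
\def\dphi{\partial_{\varphi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Joint limit and exact rate in the Wright--Fisher construction of the two-parameter Poisson--Dirichlet diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costantini, De Blasi, Ethier, Ruggiero and Span\`o obtained Petrov's diffusion, with parameters $0\le\alpha<1$ and $\theta>-\alpha$, from a Wright--Fisher model with $N$ individuals and $K$ alleles, by letting first $N\to\infty$ and then $K\to\infty$. We prove that the convergence holds whenever $N\wedge K\to\infty$. This includes a model with infinitely many alleles, a case which they left open. We also show that, for $\alpha>0$, the error in the law of a sample has exact order $(N\wedge K)^{\alpha-1}$. The upper bound is uniform in time and in the initial state. The leading term is identified for every limiting value of $K/N$, both at a fixed time and in equilibrium, and is governed by the $\alpha$-diversity of the diffusion. The generators do not converge uniformly, the discrepancy being due to rare alleles. We control it by means of a regularised power sum of order $1+\alpha$, and compute it by an averaging argument.
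\end{abstract}

\section{Introduction}

This paper determines how fast the Wright--Fisher model of \cite{CDERS} approaches the two-parameter Poisson--Dirichlet diffusion, with no restriction on the relative sizes of the population and of the set of alleles. The diffusion, denoted by $Z$, was constructed by \cite{P09}. It has parameters $0\le\alpha<1$ and $\theta>-\alpha$, and models ranked allele frequencies in the compact space
\[
\Nic:=\Big\{z\in[0,1]^\infty:\ z_1\ge z_2\ge\cdots\ge0,\ \sum_i z_i\le1\Big\}
\]
with the product topology. Its stationary law is the distribution $\PD(\theta,\alpha)$ of \cite{PY97}. For $\alpha=0$ it is the infinitely-many-neutral-alleles model of \cite{EK81}.

The closest earlier work is \cite{CDERS}. They consider $N$ individuals and $K$ alleles, subject to uniform mutation and state-dependent migration, and take two limits in succession. As $N\to\infty$ the chain converges to a $K$-allele diffusion. Their main result, Theorem 5.6, says that this diffusion, once ranked, converges to $Z$ as $K\to\infty$. The proof is by compactness. It gives no rate, and does not say how large $N$ must be in relation to $K$. They also report that they were unable to treat a Wright--Fisher model with infinitely many alleles, as \citet[Theorem 3.3]{EK81} had done for $\alpha=0$.

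Other approximations of $Z$ are due to \cite{P09} and \cite{RW09}, whose chains replace one individual at a time, and to \cite{R14}, who considers finite-dimensional diffusions and also studies the number of species. Later work includes \cite{FRSW22,FRSW23}, who construct a measure-valued process whose ranked atoms follow $Z$; \cite{GRSZ}, who find a dual process; \cite{CR26}, who take the many-allele limit of Wright--Fisher diffusions with marks; and \cite{FS26}, who study other diffusions reversible for $\PD(\theta,\alpha)$, with the $\alpha$-diversity in the drift. For $\alpha=0$, \cite{GR21} bound the distance between the stationary infinite-allele Wright--Fisher model and its limit. For $\alpha>0$ we know of no earlier result on the joint limit, on the Wright--Fisher chain with infinitely many alleles, or on the rate of convergence of these models.

Let $X_K^N$ be the ranked frequency process of \cite{CDERS}, with time measured in units of $N$ generations. We allow $N=\infty$, which gives their $K$-allele diffusion, and $K=\infty$, which gives a chain in which every immigrant and every mutant carries a new allele. Put $M:=N\wedge K$. We prove the following.
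\begin{itemize}
\item[(a)] If $M\to\infty$ in any manner and the initial laws converge, then $X_K^N\Rightarrow Z$ (Theorem \ref{thm:joint}).
\item[(b)] If $X_K^N$ and $Z$ start from the same state, then at every time the allelic partitions of samples of size $n$ from the two processes are within total variation distance
\[
C\big(n^{2-\alpha}M^{\alpha-1}+n^3M^{-1}\big),
\]
where $C$ depends only on $\alpha$ and $\theta$ (Theorem \ref{thm:rate}).
\item[(c)] Let $\alpha>0$ and $K/N\to\kappa\in[0,\infty]$. For a polynomial $f$ in the power sums, $M^{1-\alpha}$ times the error in $\E f(X_K^N(t))$ converges to a positive multiple of
\[
\int_0^t\E\big[\Lambda(Z(s))\,\dphi\T(t-s)f(Z(s))\big]\,ds
\]
(Theorem \ref{thm:exact}). Here $\T$ is the semigroup of $Z$, $\Lambda$ is a multiple of the $\alpha$-diversity, and $\dphi$ is differentiation with respect to the homozygosity $\sum_iz_i^2$. In particular the exponent $\alpha-1$ in (b) cannot be improved.
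\end{itemize}
Parts (b) and (c) are new also for $N=\infty$, the setting of the theorem of \cite{CDERS}. We do not claim that the powers of $n$ in (b) are optimal.

The obstacle, pointed out by \cite{CDERS}, is that the generators do not converge uniformly when applied to the homozygosity. The discrepancy is at most of the order of $\sum_i(z_i\wedge M^{-1})$, which is essentially the mass of the rare alleles. Following \cite{EK81}, they use power sums of order slightly above 2 to show that no mass is lost in the limit. We keep the idea of a fractional power sum, but take the order $1+\alpha$. Near zero an allele frequency has approximate generator $\frac12(u\,d^2/du^2-\alpha\,d/du)$. Up to a time change this is the squared Bessel process of dimension $-2\alpha$ used by \cite{FRSW22}, and $u^{1+\alpha}$ is its scale function. When we regularise this function at scale $\eps$, the drift of the resulting power sum is comparable to $\eps^{\alpha-1}\sum_i(z_i\wedge\eps)$. The additional terms due to migration have a favourable sign, and those due to the discrete population are of relative size $1/(N\eps)$. Since the power sum is bounded, the time average of $\sum_i(z_i\wedge\eps)$ is $O(\eps^{1-\alpha})$ for all $\eps\ge1/N$. This yields (a) and (b). For (c) we show that the rare alleles are in a local equilibrium whose intensity is $\Lambda(Z(s))$.

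Section \ref{sec:model} collects properties of $Z$, and Section \ref{sec:WF} describes the Wright--Fisher models. The estimate on rare alleles is proved in Section \ref{sec:rare}. Section \ref{sec:conv} contains (a) and (b), and Section \ref{sec:exact} contains (c). Section \ref{sec:stat} gives the corresponding results in equilibrium.

\section{The two-parameter model and its samples}\label{sec:model}

Unless otherwise stated, constants $C,c>0$ and those implied by $O(\cdot)$ depend only on $\alpha$ and $\theta$. We write $\|\cdot\|$ for the supremum norm, $\mu(f)$ for $\int f\,d\mu$, and $\PD$ for $\PD(\theta,\alpha)$.

Let $\Ni:=\{z\in\Nic:\sum_iz_i=1\}$ and $\varphi_m(z):=\sum_iz_i^m$. The algebra $\D(\B)$ generated by $1,\varphi_2,\varphi_3,\ldots$ is dense in $C(\Nic)$. For $f\in\D(\B)$, define
\[
\B f:=\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)f_{z_iz_j}-\frac12\sum_i(\theta z_i+\alpha)f_{z_i}
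\]
on $\Ni$, and on $\Nic$ by continuity. By \cite{P09}, the closure of $\B$ generates a Feller semigroup $\{\T(t)\}$, and the associated process $Z$ has continuous paths and stationary law $\PD$. By \cite{E14}, for any initial law,
\begin{equation}\label{eq:ethier}
\P(Z(t)\in\Ni\text{ for all }t>0)=1.
\end{equation}

It will be convenient to represent elements of $\D(\B)$ by sampling. Let $z$ be a nonnegative sequence with sum at most one, not necessarily ranked. Let $\xi_1,\xi_2,\ldots$ be independent labels, equal to $i\ge1$ with probability $z_i$ and to 0 otherwise. Let $\Pi_n$ be the partition of the integer $n$ whose parts are the multiplicities of the nonzero labels among $\xi_1,\ldots,\xi_n$, together with a part 1 for each zero label. Set
\[
f_h(z):=\E h(\Pi_n),\qquad \Sn_n:=\{f_h:\ 0\le h\le1\}.
\]
The product $\varphi_{m_1}\cdots\varphi_{m_l}$ is the probability that each of $l$ given disjoint groups of draws, of sizes $m_1,\ldots,m_l\ge2$, has a common nonzero label. By exchangeability and M\"obius inversion, the linear span of $\bigcup_n\Sn_n$ is therefore $\D(\B)$. Note that $\sup_{f\in\Sn_n}|\mu(f)-\nu(f)|$ is the total variation distance between the laws of $\Pi_n$ under $\mu$ and $\nu$.

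Let $n\ge2$ and $f=f_h$, and write $h(\Pi_n)=H(\xi_1,\ldots,\xi_n)$. As a function of finitely many coordinates $f$ is a polynomial, and
\begin{align}
f_{z_i}&=n\,\E[H(i,\cdot)-H(0,\cdot)],\label{eq:d1}\\
f_{z_iz_j}&=n(n-1)\,\E[H(i,j,\cdot)-H(i,0,\cdot)-H(0,j,\cdot)+H(0,0,\cdot)],\label{eq:d2}
\end{align}
where the dot stands for the remaining labels. With $\cup$ denoting the adjunction of parts, define
\begin{equation}\label{eq:dphi}
\dphi f:=\binom n2\E\big[h(\Pi_{n-2}\cup(2))-h(\Pi_{n-2}\cup(1,1))\big].
\end{equation}
By \eqref{eq:d2}, $f_{z_iz_i}=2\dphi f$ when $z_i=0$. The chain rule then shows that $\dphi f$ is the derivative with respect to $\varphi_2$ of any expression of $f$ as a polynomial in $\varphi_2,\varphi_3,\ldots$ Thus $\dphi$ is a well-defined linear operator on $\D(\B)$.

\begin{lemma}\label{lem:deriv}
For $f\in\Sn_n$ and $i\ne j$,
\begin{gather*}
|\dphi f|\le n^2,\qquad |f_{z_i}|\le n^2z_i,\qquad |(\dphi f)_{z_i}|\le n^4z_i,\qquad |f_{z_iz_j}|\le2n^4z_iz_j,\\
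|f_{z_iz_i}-2\dphi f|\le3n^3z_i,\qquad |f_{z_i}-2z_i\dphi f|\le Cn^4z_i^2.
\end{gather*}
\end{lemma}

\begin{proof}
The first bound is clear. Suppose $i$ does not occur among the remaining labels. Then the bracket in \eqref{eq:d1} vanishes, and the bracket in \eqref{eq:d2} vanishes for $j\ne i$ and equals the bracket in \eqref{eq:dphi} for $j=i$. The label $i$ occurs with probability at most $nz_i$, and two distinct labels $i,j$ both occur with probability at most $n^2z_iz_j$. This gives the second, fourth and fifth bounds. The third follows by applying the second to the two terms of \eqref{eq:dphi}. For the last, integrate the fifth in the $i$th coordinate from 0, where $f_{z_i}$ vanishes, and use the third.
\end{proof}

For a partition $\eta=(\eta_1,\ldots,\eta_d)$ of $n-1$, let $\eta^j$ be obtained by adding one to the $j$th part, and let $\eta^0:=\eta\cup(1)$. Put
\[
Uh(\eta):=\frac{(\theta+\alpha d)h(\eta^0)+\sum_{j=1}^d(\eta_j-\alpha)h(\eta^j)}{n-1+\theta},\qquad \lambda_n:=\frac{n(n-1+\theta)}2.
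\]
Under $\PD$, the sequence $\Pi_1,\Pi_2,\ldots$ is a Markov chain with kernel $U$ \citep{P95}. For $f=f_h\in\Sn_n$ and $1\le k\le n$, set $f^{(k)}:=f_{U^{n-k}h}\in\Sn_k$. Then $\PD(f^{(k)})=\PD(f)$, and $f^{(1)}$ is the constant $\PD(f)$.

Let $Y$ be the death process that starts at $n$, jumps from $k\ge2$ to $k-1$ at rate $\lambda_k$, and is absorbed at 1. The times $\tau_k:=\inf\{t:Y(t)<k\}$ satisfy
\begin{equation}\label{eq:tau}
\E\tau_k=\sum_{j=k}^n\lambda_j^{-1}\le C/k,\qquad 2\le k\le n.
\end{equation}
The next lemma is known. Its first part is a form of Proposition 3.1 of \cite{P09} and of the duality of \cite{GRSZ}, and the transition density was studied by \cite{FSWX}. We give a proof in our notation.

\begin{lemma}\label{lem:dual}
For $f\in\Sn_n$ and $2\le k\le n$,
\[
\B f^{(k)}=\lambda_k(f^{(k-1)}-f^{(k)}),\qquad \T(t)f=\E f^{(Y(t))}.
\]
For each $t>0$ there is $C_t<\infty$ such that $\P(Z(s)\in\cdot)\le C_t\,\PD$ for all $s\ge t$ and all initial laws.
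\end{lemma}

\begin{proof}
By continuity it is enough to compute at points of $\Ni$ with finitely many nonzero coordinates. Let $\eta=\Pi_{n-1}$, and define $f^\circ\in\Sn_{n-1}$ by $f^\circ:=(n-1)^{-1}\E\sum_{j=1}^d\eta_jh(\eta^j)$. By \eqref{eq:d2},
\begin{equation}\label{eq:second}
\frac12\sum_{i,j}z_i(\delta_{ij}-z_j)f_{z_iz_j}=\binom n2(f^\circ-f).
\end{equation}
By \eqref{eq:d1}, $\sum_iz_if_{z_i}=n(f-\E h(\eta^0))$ and $\sum_if_{z_i}=n\E\sum_{j=1}^d(h(\eta^j)-h(\eta^0))$. Together these give the formula for $\B f^{(k)}$ when $k=n$, and hence for all $k$. The formula for $\T(t)f$ solves the resulting finite linear system.

Every possible step of $U$ from level $k-1$ to level $k$ has probability at least $c/k$. So every partition of $k$ has probability at least $(c/k)^k$ under $\PD$, and $f^{(k)}\le(k/c)^k\PD(f)$. Also, for $k\ge2$,
\[
\P(Y(t)=k)\le e^{-\lambda_kt/2}\prod_{j=k}^n\Big(1-\frac{\lambda_k}{2\lambda_j}\Big)^{-1}\le e^{Ck-\lambda_kt/2}.
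\]
Hence $\T(t)f\le C_t\PD(f)$, with $C_t$ independent of $n$. Take $h(\eta)=F(\eta/n)$ with $F:\Nic\to[0,1]$ continuous. Then $f_h\to F$ pointwise as $n\to\infty$, by the law of large numbers, so $\T(t)F\le C_t\PD(F)$. The Markov property extends this to $s\ge t$.
\end{proof}

\section{Wright--Fisher models with finitely or infinitely many alleles}\label{sec:WF}

Let $N\ge2\vee(\theta+\alpha)$ and $K\ge2$ be integers. Let $\Delta_K$ be the set of probability vectors of length $K$, and $\Delta_K^N$ the subset with coordinates in $N^{-1}\mathbb Z$. For $z\in\Delta_K^N$ put
\[
q(u):=(1-u)[1-(1-u)^K],\qquad \gamma(z):=\frac{\sum_{j=1}^Kq(z_j)}{\sum_{j=1}^K(1-z_j)^K}.
\]
The frequencies after migration, and then after mutation, are
\begin{align*}
z_i^*&:=z_i+\frac{\alpha}{2N}\big[\gamma(z)(1-z_i)^K-q(z_i)\big],\\
z_i^{**}&:=z_i^*+\frac{\theta+\alpha}{2N}\Big[\frac{1-z_i^*}{K-1}-z_i^*\Big].
\end{align*}
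The next generation consists of $N$ independent draws from $z^{**}$. This is the chain of \cite{CDERS}, with the migration mechanism chosen in their Section 5. Since $q(z_i)\le Nz_i$ on $\Delta_K^N$, we have $z^{**}\in\Delta_K$ however large $K$ is. Let $X_K^N(t)\in\Ni$ be the ranked frequencies in generation $\lfloor Nt\rfloor$, followed by zeros. By symmetry the ranked chain is Markov.

The family has two boundary cases. For fixed $K$, Theorem 4.2 of \cite{CDERS} states that the rescaled chain converges in distribution to a diffusion in $\Delta_K$ as $N\to\infty$, provided the initial laws converge. We write $X_K^\infty$ for this diffusion after ranking.

For fixed $N$, define the \emph{model with infinitely many alleles} as follows. Each of $N$ offspring independently picks a parent uniformly at random. If the parent's allele has frequency $z_i$, the offspring inherits it with probability
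\begin{equation}\label{eq:inherit}
\Big(1-\frac{\alpha(1-z_i)}{2Nz_i}\Big)\Big(1-\frac{\theta+\alpha}{2N}\Big).
\end{equation}
Otherwise it receives a new allele of its own. The two factors correspond to migration and mutation. Let $X_\infty^N(t)$ be the ranked frequencies in generation $\lfloor Nt\rfloor$. For $K\ge N$, the processes $NX_K^N$ and $NX_\infty^N$ both take values in the partitions of $N$. As $K\to\infty$ we have $\gamma=O(N/K)$. Hence $z_i^{**}/z_i$ tends to \eqref{eq:inherit} if $z_i>0$, while $z_i^{**}=O(1/K)$ if $z_i=0$. The probability that two offspring receive the same previously absent allele thus tends to zero, and the transition matrix of the ranked chain converges to that of the model with infinitely many alleles.

In what follows $X=X_K^N$, where at most one of $N,K$ is infinite, and $M=N\wedge K$. \emph{The lemmas and propositions concern finite $N$ and $K$.} The theorems include the boundary cases, which will follow by the two approximations just described.

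Let $P$ be the transition operator of the chain and $\A:=N(P-I)$. Define $b_i$ and $w_i$ by
\[
z_i^{**}=z_i+\frac{b_i(z)}N,\qquad 2b_i(z)=-(\theta z_i+\alpha)+w_i(z),
\]
and put
\[
R(z):=\sum_iz_iw_i(z)+\frac1N\sum_ib_i(z)^2,\qquad D_\eps(z):=\sum_i(z_i\wedge\eps),\qquad D:=D_{1/M}.
\]
Note that $1/M\le D\le1$ on $\Delta_K$. We shall see that $R$ measures the difference between $\A$ and $\B$.

\begin{lemma}\label{lem:coef}
On $\Delta_K^N$,
\begin{gather}
0\le w_i\le C/(1+Mz_i),\label{eq:w}\\
|b_i|\le C,\qquad \sum_i|b_i|\le CND_{1/N},\qquad 0\le R\le CD,\label{eq:b}\\
b_i=-\frac\alpha2(1-e^{-Kz_i})+O\Big(z_i+\frac{MD}K\Big),\label{eq:basym}\\
R=\sum_i\Big[\alpha z_ie^{-Kz_i}+\frac{\alpha^2}{4N}(1-e^{-Kz_i})^2\Big]+O\Big(D^2+\frac1M\Big).\label{eq:Rasym}
\end{gather}
If $\alpha=0$, then $R\le C/M$.
\end{lemma}

\begin{proof}
Put $\omega:=(\theta+\alpha)K/(2N(K-1))\le(\theta+\alpha)/N\le1$. Substitution gives
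\begin{equation}\label{eq:wexact}
w_i=\alpha(1-z_i)^{K+1}+\alpha(1-\omega)\gamma(1-z_i)^K+\alpha\omega q(z_i)+\frac{(\theta+\alpha)(1-z_i)}{K-1}.
\end{equation}
Each $z_i$ is zero or at least $1/N$, so both $q(z_i)$ and $1-e^{-Kz_i}$ are at most $1\wedge Mz_i$. The sum of the latter quantities is $MD$. By Jensen's inequality, $\sum_j(1-z_j)^K\ge K(1-1/K)^K\ge K/4$. Thus $\gamma\le4MD/K\le4$, and \eqref{eq:w} follows from $(1-u)^K\le1/(1+Ku)$.

By \eqref{eq:w}, $|b_i|\le C$. Moreover $\sum_ib_i=0$, and $b_i$ can be negative only if $z_i>0$. There are $ND_{1/N}$ such indices, which gives the second bound in \eqref{eq:b}. The third follows from the first two and \eqref{eq:w}.

Since $1-u^2\le e^u(1-u)\le1$ on $[0,1]$,
\[
0\le e^{-Ku}-(1-u)^{K+1}\le(u+Ku^2)e^{-Ku}\le C(u\wedge K^{-1}).
\]
Insert this in \eqref{eq:wexact}. Using $\omega q(z_i)\le Cz_i$ and $1/K\le MD/K$, we obtain \eqref{eq:basym}. Using $\gamma\le4D$ and $\sum_iz_i(1-z_i)^K\le D$, we obtain $\sum_iz_iw_i=\alpha\sum_iz_ie^{-Kz_i}+O(D^2+1/M)$. Squaring \eqref{eq:basym} and summing gives
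\begin{equation}\label{eq:bsq}
\sum_ib_i^2=\frac{\alpha^2}4\sum_i(1-e^{-Kz_i})^2+O(1+MD^2)=O(MD),
\end{equation}
and \eqref{eq:Rasym} follows. If $\alpha=0$, then $w_i\le C/K$ and $\sum_ib_i^2\le C$.
\end{proof}

\section{The mass of the rare alleles}\label{sec:rare}

In this section $\alpha>0$. For a function $g$ with $g(0)=0$, write $\Phi_g(z):=\sum_ig(z_i)$. We need an expansion of $\A\Phi_g$ whose error does not grow with $K$.

\begin{lemma}\label{lem:taylor}
Let $1/N\le\eps\le1$. Suppose that $g\in C^4[0,1]$, $g(0)=0$ and $|g^{(k)}(u)|\le c_g(u+\eps)^{1+\alpha-k}$ for $k=2,3,4$. Then, for some $\bar z_i\in[0,1]$,
\[
\A\Phi_g(z)=\sum_i\Big[\frac{z_i(1-z_i)}2g''(z_i)+b_ig'(z_i)+\frac{b_i^2}{2N}g''(\bar z_i)\Big]+O\Big(\frac{c_g\eps^{\alpha-2}D_\eps(z)}N\Big).
\]
\end{lemma}

\begin{proof}
We may take $c_g=1$. Let $y=z^{**}$. By \eqref{eq:b},
\[
D_\eps(y)\le D_\eps(z)+N^{-1}\sum_i|b_i|\le CD_\eps(z).
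\]
If $Nv$ is binomial with parameters $N$ and $u$, then $|\E(v-u)^3|\le u/N^2$ and $\E(v-u)^4\le3u(u+\eps)/N^2$. For $0\le s\le1$ we have $u+s(v-u)+\eps\ge(1-s)(u+\eps)$, so
\[
\int_0^1(1-s)^3|g^{(4)}(u+s(v-u))|\,ds\le(u+\eps)^{\alpha-3}.
\]
With $\chi(u):=u(1-u)g''(u)$, Taylor's formula therefore gives
\[
\E g(v)=g(u)+\frac{\chi(u)}{2N}+O\big(N^{-2}u(u+\eps)^{\alpha-2}\big).
\]
Now $u(u+\eps)^{\alpha-2}\le\eps^{\alpha-2}(u\wedge\eps)$. Taking $u=y_i$ and summing,
\[
\A\Phi_g(z)=N\sum_i[g(y_i)-g(z_i)]+\frac12\sum_i\chi(y_i)+O(N^{-1}\eps^{\alpha-2}D_\eps(z)).
\]
The first sum gives the two terms containing $b_i$, by Taylor's formula again. It remains to replace $y_i$ by $z_i$ in the second. We have $|\chi'|\le C\eps^{\alpha-1}$ and $|\chi''|\le C\eps^{\alpha-2}$, whence $|\chi'(u)-\chi'(0)|\le C\eps^{\alpha-2}(u\wedge\eps)$. Since $\sum_i(y_i-z_i)=0$ and $|y_i-z_i|\le C/N$,
\[
\Big|\sum_i[\chi(y_i)-\chi(z_i)]\Big|=\Big|\sum_i\int_{z_i}^{y_i}[\chi'(u)-\chi'(0)]\,du\Big|\le\frac{C\eps^{\alpha-2}}N[D_\eps(z)+D_\eps(y)].\qedhere
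\]
\end{proof}

We now introduce the regularised power sums. For $\eps>0$ define
\begin{align*}
g_\eps(u)&:=\int_0^u[(v+\eps)^\alpha-\eps^\alpha]\,dv,\\
\ell_\eps(u)&:=ug_\eps''(u)-\alpha g_\eps'(u)=\alpha\eps^\alpha\big[1-(1+u/\eps)^{\alpha-1}\big],
\end{align*}
and $\Lambda_\eps(z):=\sum_i\ell_\eps(z_i)$. Then
\begin{equation}\label{eq:compare}
c\,\eps^{\alpha-1}D_\eps\le\Lambda_\eps\le C\eps^{\alpha-1}D_\eps.
\end{equation}

\begin{lemma}\label{lem:drift}
Let $1/N\le\eps\le\delta\le1$ and $g=g_\eps-g_\delta$. Then $0\le g'\le\delta^\alpha$ and
\[
2\A\Phi_g=\Lambda_\eps-\Lambda_\delta+J+O\Big(\delta^\alpha+\frac{\Lambda_\eps}{N\eps}\Big),\qquad\text{where}\quad 0\le J\le\eps^{\alpha-1}R.
\]
\end{lemma}

\begin{proof}
We have $0\le g''\le\eps^{\alpha-1}$, and on $[0,\infty)$ the function $g'$ increases from 0 to $\delta^\alpha-\eps^\alpha$. Also $ug''=\alpha g'+\ell_\eps-\ell_\delta\le2\delta^\alpha$. Lemma \ref{lem:taylor} applies with $c_g\le C$. By \eqref{eq:compare} it gives
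\[
2\A\Phi_g=\Lambda_\eps-\Lambda_\delta-\sum_iz_i[z_ig''(z_i)+\theta g'(z_i)]+J+O\Big(\frac{\Lambda_\eps}{N\eps}\Big),
\]
where $J:=\sum_i[w_ig'(z_i)+N^{-1}b_i^2g''(\bar z_i)]$. The displayed sum is $O(\delta^\alpha)$. The bounds on $J$ hold because $w_i\ge0$ and $0\le g'(u)\le\eps^{\alpha-1}u$.
\end{proof}

The following is a quantitative form, valid at finite $N$ and $K$, of the absence of loss of mass in Lemma 5.3 of \cite{CDERS}.

\begin{proposition}\label{prop:rare}
For every initial law, all $\eps\ge1/N$ and all $s,t\ge0$,
\[
\E\int_s^{s+t}D_\eps(X(v))\,dv\le C(t^\alpha+t)\,\eps^{1-\alpha}.
\]
\end{proposition}

\begin{proof}
Choose $r\ge1$, depending only on $\alpha$ and $\theta$, so that the term $O(\Lambda_\eps/(N\eps))$ in Lemma \ref{lem:drift} is at most $\Lambda_\eps/2$ in absolute value when $N\eps\ge r$. As $D_\eps\le D_{r\eps}$, we may assume $N\eps\ge r$. By subdividing the interval we may assume $t\le1/3$. If $t\le\eps$, the claim follows from $D_\eps\le1$.

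Otherwise $t>1/N$, and $[s,s+t]$ lies in an interval $[s',s'+\delta]$ with endpoints in $N^{-1}\mathbb Z_+$ and $\eps<t\le\delta\le3t\le1$. Apply Lemma \ref{lem:drift} with this $\delta$. Since $J\ge0$ and $\Lambda_\delta\le C\delta^{\alpha-1}$, we get $\Lambda_\eps\le4\A\Phi_g+C\delta^{\alpha-1}$. As $0\le\Phi_g\le\delta^\alpha$,
\[
\E\int_{s'}^{s'+\delta}\Lambda_\eps(X(v))\,dv\le4\,\E[\Phi_g(X(s'+\delta))-\Phi_g(X(s'))]+C\delta^\alpha\le Ct^\alpha.
\]
Now use \eqref{eq:compare}.
\end{proof}

\section{Convergence to the two-parameter model}\label{sec:conv}

We return to $0\le\alpha<1$, and regard functions on $\Nic$ as symmetric functions on $\Delta_K$. The first step is to isolate the part of $\A-\B$ that is not uniformly small.

\begin{lemma}\label{lem:gen}
For $f\in\Sn_n$, on $\Delta_K^N$,
\[
\A f-\B f=R\,\dphi f+O(n^4/M).
\]
The same holds with $N(P-\T(1/N))f$ on the left side.
\end{lemma}

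\begin{proof}
Let $y=z^{**}$. A sample from the next generation is obtained by choosing $n$ of the $N$ offspring with replacement. Let $Q$ be the number of pairs of choices that coincide. The coincidences are pairwise independent, so $\E Q=\binom n2/N$ and $\E Q(Q-1)\le n^4/N^2$. Splitting according to $Q=0$, $Q=1$ and $Q\ge2$ gives
\[
Pf(z)=f(y)+\frac1N\binom n2(f^\circ-f)(y)+O(n^4/N^2),
\]
with $f^\circ$ as in \eqref{eq:second}. By Lemma \ref{lem:deriv} and $|y_i-z_i|\le C/N$, replacing $y$ by $z$ changes $f^\circ-f$ by $O(n^2/N)$. So $N$ times the second term is the second-order part of $\B f(z)$, up to $O(n^4/N)$.

Next, for some $\bar z$ on the segment from $z$ to $y$,
\[
N[f(y)-f(z)]=-\frac12\sum_i(\theta z_i+\alpha)f_{z_i}(z)+\frac12\sum_iw_if_{z_i}(z)+\frac1{2N}\sum_{i,j}b_ib_jf_{z_iz_j}(\bar z).
\]
The first term on the right is the first-order part of $\B f$. We estimate the others by Lemma \ref{lem:deriv}. Since $\sum_iz_i^2w_i\le C/M$, the second equals $\dphi f(z)\sum_iz_iw_i+O(n^4/M)$. In the third, the terms with $i\ne j$ contribute $O(n^4/N)$, and
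\[
f_{z_iz_i}(\bar z)=2\dphi f(z)+O(n^3\bar z_i+n^4/N).
\]
By \eqref{eq:b}, the third term is thus $\dphi f(z)N^{-1}\sum_ib_i^2+O(n^4/N)$. This proves the first assertion. The second follows because $\|\B^2f\|\le Cn^4$, by Lemma \ref{lem:dual}.
\end{proof}

\begin{theorem}\label{thm:rate}
Let $0\le\alpha<1$ and $\theta>-\alpha$. There is $C=C(\alpha,\theta)$ such that, for all $N$ and $K$ (one of which may be infinite), all $n\ge1$ and every initial law,
\[
\sup_{t\ge0}\,\sup_{f\in\Sn_n}\big|\E f(X_K^N(t))-\E\,\T(t)f(X_K^N(0))\big|\le C\Big(\frac{n^{2-\alpha}}{(N\wedge K)^{1-\alpha}}+\frac{n^3}{N\wedge K}\Big).
\]
\end{theorem}

\begin{proof}
As $f$ and $\T(t)f$ are continuous, the boundary cases follow from the finite case by letting $N\to\infty$ or $K\to\infty$. We may assume $2\le n\le N$, the bound being trivial otherwise. Since $\|\B f\|\le Cn^2$, we may also assume $t=m/N$ with $m$ an integer. Put $t_i:=t-(i+1)/N$. By telescoping,
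\[
\E f(X(t))-\E\,\T(t)f(X(0))=\sum_{i=0}^{m-1}\E\big[(P-\T(1/N))\T(i/N)f\,(X(t_i))\big].
\]
Write $\T(i/N)f$ as a mixture of the $f^{(k)}$, by Lemma \ref{lem:dual}, and apply Lemma \ref{lem:gen} to each of them. The constant $f^{(1)}$ contributes nothing. For $p=2,4$,
\begin{equation}\label{eq:moments}
\E[Y(s)^p;\,Y(s)\ge2]\le C\sum_{k=2}^nk^{p-1}\P(\tau_k>s).
\end{equation}
By \eqref{eq:tau}, the remainders add up to at most $CM^{-1}\sum_{k=2}^nk^3(\E\tau_k+1/N)\le Cn^3/M$. Therefore
\begin{multline}\label{eq:duhamel}
\E f(X(t))-\E\,\T(t)f(X(0))\\
=\frac1N\sum_{i=0}^{m-1}\E\big[R(X(t_i))\,\dphi\T(i/N)f(X(t_i))\big]+O(n^3/M).
\end{multline}
By $|\dphi f^{(k)}|\le k^2$ and \eqref{eq:moments}, the main term is at most
\[
C\sum_{k=2}^nk\,\E\Big[\frac1N\sum_{0\le i<m\wedge N\tau_k}\E R(X(t_i))\Big]
\]
in absolute value, the outer expectation being over $\tau_k$. The expression in brackets is the integral of $\E R(X(s))$ over an interval of length at most $\tau_k+1/N$. If $\alpha>0$, then $R\le CD$, Proposition \ref{prop:rare}, Jensen's inequality and \eqref{eq:tau} bound its mean by $Ck^{-\alpha}M^{\alpha-1}$. If $\alpha=0$, the same bound follows from $R\le C/M$. Summing over $k$ completes the proof.
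\end{proof}

\begin{theorem}\label{thm:joint}
Consider any sequence of pairs $(N,K)$, in each of which one entry may be infinite, with $N\wedge K\to\infty$. If $X_K^N(0)\Rightarrow Z(0)$ in $\Nic$, then
\[
X_K^N\Rightarrow Z\quad\text{in }D_{\Nic}[0,\infty).
\]
If $Z(0)\in\Ni$ almost surely, the convergence also holds in $D_{\ell^1}[0,\infty)$. In particular, these conclusions hold for the model with infinitely many alleles as $N\to\infty$.
\end{theorem}

\begin{proof}
Suppose first that all pairs are finite. By Theorem \ref{thm:rate}, for each $t\ge0$,
\[
\sup_{z\in\Delta_K^N}|P^{\lfloor Nt\rfloor}f(z)-\T(t)f(z)|\to0
\]
for $f\in\D(\B)$, hence by density for $f\in C(\Nic)$. Such convergence to a Feller semigroup, together with convergence of the initial laws, implies convergence in the Skorokhod space \citep[Theorem 4.2.12]{EK86}. If the $j$th pair has an infinite entry, replace that entry by a finite one exceeding the other, and choose it and the initial law so that the laws of the path and of its starting point change by less than $1/j$ in the Prokhorov metric. This reduces the general case to the finite one.

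Since $Z$ is continuous, Skorokhod's representation lets us assume that $X\to Z$ in $\Nic$, locally uniformly in time, almost surely. For $z,z'\in\Nic$ and $k\ge1$,
\[
\|z'-z\|_1\le2\sum_{i\le k}|z_i'-z_i|+2\Big(1-\sum_{i\le k}z_i\Big).
\]
By \eqref{eq:ethier} and Dini's theorem, $\sum_{i\le k}Z_i(s)\to1$ as $k\to\infty$, uniformly on $[t_0,T]$, for $0<t_0<T$. Hence, almost surely,
\begin{equation}\label{eq:l1}
\sup_{t_0\le s\le T}\|X(s)-Z(s)\|_1\to0,\qquad \sup_{t_0\le s\le T}D(X(s))\to0,
\end{equation}
the second because $D(z)\le k/M+1-\sum_{i\le k}z_i$. If $Z(0)\in\Ni$, we may take $t_0=0$.
\end{proof}

The case $N=\infty$ of Theorem \ref{thm:joint} is Theorem 5.6 of \cite{CDERS}, which we have not used.

\begin{remark}
For $\alpha>0$, the only estimate on the migration mechanism used so far is \eqref{eq:w}, from which \eqref{eq:b} was deduced. Both theorems therefore hold for finite chains defined by any map $z\mapsto z^{**}\in\Delta_K$ that commutes with permutations and satisfies \eqref{eq:w}, with a fixed constant, for some $1\le M\le N$. This $M$ then replaces $N\wedge K$. An example is the variant for $\theta\ge0$ in Section 7 of \cite{CDERS}.
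\end{remark}

\section{The leading term of the error}\label{sec:exact}

In this section $\alpha>0$. We fix $T>0$ and a sequence of pairs and initial laws such that
\begin{equation}\label{eq:regime}
M\to\infty,\qquad K/N\to\kappa\in[0,\infty],\qquad X(0)\Rightarrow Z(0).
\end{equation}
Set $L:=K$ if $\kappa=0$ and $L:=N$ if $\kappa>0$. Constants may now also depend on $\kappa$, on $T$ and on test functions. Eventually $M\le L\le CM$ and $L\le N$.

In view of \eqref{eq:duhamel} and \eqref{eq:Rasym}, we must count the alleles with frequency of order $1/L$. Their number will be expressed through
\[
\Lambda(z):=\lim_{u\to0}\alpha u^\alpha\,\#\{i:z_i>u\},
\]
taken to be 0 if there is no finite limit. This is $\alpha/\Gamma(1-\alpha)$ times the $\alpha$-diversity. We use the following facts from \cite{PY97}; see in particular their Propositions 10 and 14. Under $\PD$ the limit exists in $(0,\infty)$ almost surely, and
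\begin{equation}\label{eq:tilt}
\Lambda\,d\PD(\theta,\alpha)=\bar\Lambda\,d\PD(\theta+\alpha,\alpha),\qquad \bar\Lambda:=\frac{\Gamma(1+\theta)}{\Gamma(1-\alpha)\Gamma(\theta+\alpha)}.
\end{equation}
Moreover, under $\PD$ the points $z_i$ have mean intensity $\bar\Lambda u^{-1-\alpha}(1-u)^{\theta+\alpha-1}du$ on $(0,1)$.

\begin{lemma}\label{lem:div}
We have $0<\E\int_0^T\Lambda(Z(s))\,ds<\infty$, and $\E\int_0^T|\Lambda_\delta-\Lambda|(Z(s))\,ds\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Note that $\ell_\delta(u)=\delta^\alpha\ell_1(u/\delta)$ and
\begin{equation}\label{eq:norm}
\int_0^\infty\frac{\ell_1(x)}{x^{1+\alpha}}\,dx=\frac1\alpha\int_0^\infty\frac{\ell_1'(x)}{x^\alpha}\,dx=(1-\alpha)\int_0^\infty\frac{dx}{x^\alpha(1+x)^{2-\alpha}}=1.
\end{equation}
By dominated convergence, $\Lambda_\delta(z)=\int_0^\infty\ell_1'(x)\delta^\alpha\#\{i:z_i>\delta x\}\,dx\to\Lambda(z)$ for $\PD$-almost every $z$. The formula for the mean intensity gives $\PD(\Lambda_\delta)\to\bar\Lambda=\PD(\Lambda)$. By Scheff\'e's lemma, $\Lambda_\delta\to\Lambda$ in $L^1(\PD)$. Lemma \ref{lem:dual} now gives all the assertions with $[t_0,T]$ in place of $[0,T]$, for any $0<t_0<T\wedge1$.

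The function $\Lambda_\delta$ is bounded and $\ell^1$-continuous. So Proposition \ref{prop:rare}, \eqref{eq:compare} and \eqref{eq:l1} give $\E\int_0^{t_0}\Lambda_\delta(Z(s))\,ds\le Ct_0^\alpha$, uniformly in $\delta$. By Fatou's lemma the same bound holds for $\Lambda$. Let $t_0\to0$.
\end{proof}

\begin{lemma}\label{lem:small}
\textup{(i)} The variables $W:=L^{1-\alpha}\int_0^TD(X(s))\,ds$ are bounded in mean square.

\textup{(ii)} $L^{1-\alpha}\,\E\int_0^TD(X(s))^2\,ds\to0$.

\textup{(iii)} If $g\in C^1[0,1]$, $g(0)=0$ and $t\le T$, then $\E|\int_0^t\A\Phi_g(X(s))\,ds|\le C\|g'\|$.
\end{lemma}

\begin{proof}
(i) Let $W_j:=N^{-1}L^{1-\alpha}D(X(j/N))$ for $0\le j\le NT$. Then $W^2\le2\sum_jW_j\sum_{k\ge j}W_k$. Condition on generation $j$ and apply Proposition \ref{prop:rare} to the inner sum, then to the outer one.

(ii) Since $D\le1$, the quantity is at most $Ct_0^\alpha+\E[W\sup_{t_0\le s\le T}D(X(s))]$ for small $t_0>0$. The last term tends to zero by (i), \eqref{eq:l1} and the Cauchy--Schwarz inequality.

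(iii) We have $|\Phi_g|\le\|g'\|$. Changing the allele of one offspring changes $\Phi_g$ by at most $2\|g'\|/N$. By the Efron--Stein inequality, the conditional variance of $\Phi_g$ in one generation is at most $2\|g'\|^2/N$. Hence the martingale $\Phi_g(X(t))-\Phi_g(X(0))-\int_0^t\A\Phi_g(X(s))\,ds$, indexed by $t\in N^{-1}\mathbb Z_+$, has variance at most $2t\|g'\|^2$. Between these times the integral is linear in $t$.
\end{proof}

We next describe a single rare allele on the scale $x=Lz_i$. If $\kappa=0$, let $I_\kappa:=(0,\infty)$, $\mathscr G_\kappa:=C_c^\infty(0,\infty)$ and
\[
\LL_0G(x):=\frac x2G''(x)-\frac\alpha2(1-e^{-x})G'(x).
\]
If $\kappa>0$, let $I_\kappa:=\N=\{1,2,\ldots\}$, $\mathscr G_\kappa:=C_c^\infty(1,\infty)$ and
\[
\LL_\kappa G(x):=\E G(1\vee\zeta_x)-G(x),\qquad \zeta_x\sim\text{Poisson}\Big(x-\frac\alpha2(1-e^{-\kappa x})\Big),
\]
with $e^{-\infty}=0$. Functions in $\mathscr G_\kappa$ are extended by zero to $[0,\infty)$. The chain $x\mapsto1\vee\zeta_x$ is irreducible, and its mean increment tends to $-\alpha/2$ as $x\to\infty$. By Foster's criterion it has a unique stationary law $\pi_\kappa$. For $\kappa=0$ put
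\[
\pi_0(dx):=x^{-1-\alpha}e^{-\alpha E_1(x)}\,dx,\qquad E_1(x):=\int_x^\infty v^{-1}e^{-v}\,dv.
\]

\begin{lemma}\label{lem:inv}
If $\sigma$ is a measure on $I_\kappa$ with $\int(x\wedge1)\,d\sigma<\infty$ and $\sigma(\LL_\kappa G)=0$ for all $G\in\mathscr G_\kappa$, then $\sigma$ is a multiple of $\pi_\kappa$.
\end{lemma}

\begin{proof}
If $\kappa>0$, then $\sigma$ satisfies the balance equation at every $x\ge2$. Being finite, it also satisfies it at $x=1$.

If $\kappa=0$, the distribution $p=x\sigma$ satisfies $p'+\alpha x^{-1}(1-e^{-x})p=a$ for some constant $a$. The homogeneous equation is solved by $p_0(x)=x^{-\alpha}e^{-\alpha E_1(x)}$, so $p(x)=p_0(x)[a'+a\int_1^xdv/p_0(v)]$. If $a\ne0$, then $p(x)/x\to a/(1+\alpha)$ as $x\to\infty$, which is impossible since $\sigma$ is finite on $[1,\infty)$.
\end{proof}

The next proposition is a law of large numbers for the rare alleles. Its first two steps follow the occupation-measure approach to averaging of \cite{K92}. They leave a random factor undetermined, which we find by using Lemma \ref{lem:drift} to compare the scale $1/L$ with a fixed scale $\delta$.

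\begin{proposition}\label{prop:lln}
The limit $a_\kappa:=\lim_{r\to\infty}\pi_\kappa(\ell_r)$ exists in $(0,\infty)$, and $a_0=1$. Let $F\in C([0,T]\times\Nic)$, and let $G$ be continuous on $[0,\infty)$ with $|G(x)|\le C(x\wedge1)$. Then
\[
\int_0^TF(s,X(s))\,L^{-\alpha}\sum_iG(LX_i(s))\,ds\ \Rightarrow\ \frac{\pi_\kappa(G)}{a_\kappa}\int_0^TF(s,Z(s))\Lambda(Z(s))\,ds,
\]
and the expectations converge.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Define a random measure on $[0,T]\times I_\kappa$ by
\[
\sigma(ds,dx):=L^{-\alpha}\sum_{i:X_i(s)>0}\delta_{LX_i(s)}(dx)\,ds.
\]
The total mass of $(x\wedge1)\sigma$ is at most $W$. Proposition \ref{prop:rare}, with $\eps=r/L$, gives
\[
\E\int_{\{x\le r\}}x\,d\sigma\le Cr^{1-\alpha}\quad(r\le1),\qquad \E\,\sigma\{x\ge r\}\le Cr^{-\alpha}\quad(r\ge1).
\]
(If $r/L<1/N$, the first integral is zero.) So the laws of the finite measures $(x\wedge1)\sigma$ are tight for the weak topology. It suffices to prove the assertion along a subsequence on which $(X,(x\wedge1)\sigma)$ converges in law, say to $(Z,(x\wedge1)\sigma^*)$. We may assume that the convergence is almost sure, so that \eqref{eq:l1} holds.

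Write $\sigma_t:=\sigma([0,t]\times\cdot)$, and similarly $\sigma_t^*$. Proposition \ref{prop:rare}, applied to short intervals, shows that for each $t$ the measure $\sigma^*$ almost surely does not charge $\{t\}\times I_\kappa$. Thus $\sigma_t(G)\to\sigma_t^*(G)$ almost surely for each continuous $G$ on $I_\kappa$ with $|G|\le C(x\wedge1)$. By Lemma \ref{lem:small}(i), this convergence also holds in mean.

\emph{Step 2: the shape of the limit.} Let $G\in\mathscr G_\kappa$ and $g(u):=L^{-1-\alpha}G(Lu)$. We claim that, uniformly on $\Delta_K^N$,
\begin{equation}\label{eq:local}
\Big|\A\Phi_g(z)-L^{-\alpha}\sum_{i:z_i>0}\LL_\kappa G(Lz_i)\Big|\le CL^{-\alpha}+CL^{1-\alpha}D\,(D+o(1)).
\end{equation}

Suppose $\kappa=0$, so that $L=K=M$. Apply Lemma \ref{lem:taylor} with $\eps=1/K$; here $c_g\le C$ because $G$ has compact support. Its remainder is $O((K/N)K^{1-\alpha}D)$, and by \eqref{eq:bsq} so is the sum involving $b_i^2$. Also $\sum_iz_i^2|g''(z_i)|\le CK^{-\alpha}$. Replacing $b_i$ by its leading term in \eqref{eq:basym} costs at most
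\[
C\sum_i(z_i+D)|g'(z_i)|\le CK^{-\alpha}+CK^{1-\alpha}D^2.
\]
What remains is $K^{-\alpha}\sum_i\LL_0G(Kz_i)$, as claimed.

Suppose $\kappa>0$, so that $L=N$. Then $\A\Phi_g=N^{-\alpha}\sum_i[\E G(B_i)-G(x_i)]$, where $x_i=Nz_i$ and $B_i$ is binomial with parameters $N$ and $z_i^{**}$, with mean $x_i+b_i$. If $x_i=0$, then $|\E G(B_i)|\le C\P(B_i\ge2)\le Cb_i^2$. By \eqref{eq:basym} these terms sum to at most $CMD^2$. If $x_i\ge1$, the law of $B_i$ is within total variation distance $z_i^{**}$ of the Poisson law with the same mean \citep{BH84}. Two Poisson laws are at distance at most the difference of their means. So, by \eqref{eq:basym} and $G(0)=G(1)=0$,
\[
|\E G(B_i)-\E G(1\vee\zeta_{x_i})|\le C\Big(z_i^{**}+z_i+D+\sup_{x\ge1}|e^{-Kx/N}-e^{-\kappa x}|\Big).
\]
The supremum tends to zero, and there are at most $ND$ such indices. This proves \eqref{eq:local}.

Integrate \eqref{eq:local} along $X$ over $[0,t]$. Since $\|g'\|=O(L^{-\alpha})$, Lemma \ref{lem:small} gives $\E|\sigma_t(\LL_\kappa G)|\to0$. Hence $\sigma_t^*(\LL_\kappa G)=0$ almost surely. Using a countable dense family of $G$ and Lemma \ref{lem:inv}, we conclude that $\sigma_t^*=S_t\pi_\kappa$ for an integrable random variable $S_t\ge0$.

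\emph{Step 3: the random factor.} Fix $r\ge1$ and $0<\delta\le1$, and integrate the identity of Lemma \ref{lem:drift}, with $\eps=r/L$, along $X$. Bound the integral of $\A\Phi_g$ by Lemma \ref{lem:small}(iii), and those of $J$ and $\Lambda_\eps/(N\eps)$ by Proposition \ref{prop:rare}. For large $L$ this yields
\[
\E\Big|\int_0^t(\Lambda_\eps-\Lambda_\delta)(X(s))\,ds\Big|\le C\Big(\delta^\alpha+(M\eps)^{\alpha-1}+\frac1{N\eps}\Big)\le C(\delta^\alpha+r^{\alpha-1}),
\]
with $C$ independent of $r$ and $\delta$. By scaling, $\int_0^t\Lambda_\eps(X(s))\,ds=\sigma_t(\ell_r)$. Pass to the limit along the subsequence, using Step 1 and \eqref{eq:l1}. Then let $\delta\to0$, using Lemma \ref{lem:div}. We get
\[
\E\Big|S_t\,\pi_\kappa(\ell_r)-\int_0^t\Lambda(Z(s))\,ds\Big|\le Cr^{\alpha-1}.
\]
For $t>0$ the integral has a finite positive mean. Letting $r\to\infty$, we see that $\E S_t>0$, that $a_\kappa$ exists in $(0,\infty)$, and that $a_\kappa S_t=\int_0^t\Lambda(Z(s))\,ds$ almost surely. Consequently
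\[
\sigma^*(ds,dx)=a_\kappa^{-1}\Lambda(Z(s))\,ds\,\pi_\kappa(dx).
\]
Since $F(s,X(s))$ converges uniformly to the continuous function $F(s,Z(s))$, the asserted convergence follows, and Lemma \ref{lem:small}(i) gives that of the expectations. Finally, $\pi_0(\ell_r)=\int_0^\infty\ell_1(x)x^{-1-\alpha}e^{-\alpha E_1(rx)}\,dx\to1$ by \eqref{eq:norm}.
\end{proof}

Define the following constants, which are finite and positive and do not depend on $\theta$:
\begin{align*}
c_0&:=\alpha\int_0^\infty x^{-\alpha}e^{-x-\alpha E_1(x)}\,dx,\\
c_\kappa&:=\frac1{a_\kappa}\sum_{x=1}^\infty\Big[\alpha xe^{-\kappa x}+\frac{\alpha^2}4(1-e^{-\kappa x})^2\Big]\pi_\kappa(\{x\}),\qquad 0<\kappa\le\infty.
\end{align*}
In particular $c_\infty=\alpha^2/(4a_\infty)$.

\begin{theorem}\label{thm:exact}
Let $0<\alpha<1$ and $\theta>-\alpha$, and assume \eqref{eq:regime}, where one of $N,K$ may be infinite. For $f\in\D(\B)$ and $t>0$,
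\begin{multline*}
L^{1-\alpha}\big[\E f(X_K^N(t))-\E\,\T(t)f(X_K^N(0))\big]\\
\to c_\kappa\int_0^t\E\big[\Lambda(Z(s))\,\dphi\T(t-s)f(Z(s))\big]\,ds.
\end{multline*}
Moreover, for each $t>0$ there are $c,C,M_0>0$, depending only on $\alpha$, $\theta$ and $t$, such that for every pair with $N\wedge K\ge M_0$ and every initial law,
\[
c\,(N\wedge K)^{\alpha-1}\le\E\varphi_2(X_K^N(t))-\E\,\T(t)\varphi_2(X_K^N(0))\le C\,(N\wedge K)^{\alpha-1}.
\]
\end{theorem}

\begin{proof}
An infinite entry may be replaced by a finite one, with an approximating initial law, in such a way that \eqref{eq:regime} is preserved and both expectations change by $o(L^{\alpha-1})$. So assume that the pairs are finite. By \eqref{eq:Rasym}, with $x_i=Lz_i$,
\[
L^{1-\alpha}R=L^{-\alpha}\sum_i\Big[\alpha x_ie^{-Kx_i/L}+\frac{\alpha^2L}{4N}(1-e^{-Kx_i/L})^2\Big]+O(L^{1-\alpha}D^2+L^{-\alpha}).
\]
Let $G(x)=\alpha xe^{-x}$ if $\kappa=0$. If $\kappa>0$, let $G$ be the bracket in the definition of $c_\kappa$ on $\N$, interpolated linearly with $G(0)=0$. The bracket in the last display differs from $G(x_i)$ by $o(1)(x_i\wedge1)$, uniformly over $x_i\in I_\kappa$. By Lemma \ref{lem:small} and Proposition \ref{prop:lln}, for continuous $F$,
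\begin{equation}\label{eq:Rlimit}
L^{1-\alpha}\,\E\int_0^tF(s,X(s))R(X(s))\,ds\to c_\kappa\,\E\int_0^tF(s,Z(s))\Lambda(Z(s))\,ds.
\end{equation}
By linearity we may take $f\in\Sn_n$. By Lemma \ref{lem:dual}, $F(s,z):=\dphi\T(t-s)f(z)$ is continuous, and Lipschitz in $s$ uniformly in $z$. Since $R$ is bounded, \eqref{eq:duhamel} at time $\lfloor Nt\rfloor/N$ gives
\[
\E f(X(t))-\E\,\T(t)f(X(0))=\E\int_0^tF(s,X(s))R(X(s))\,ds+O(1/M).
\]
As $L^{1-\alpha}/M\to0$, the first assertion follows.

The upper bound for $\varphi_2$ is part of Theorem \ref{thm:rate}. If the lower bound failed, there would be a sequence with $M\to\infty$ along which $M^{1-\alpha}$ times the difference has nonpositive limit superior. By compactness, a subsequence satisfies \eqref{eq:regime} for some $\kappa$ and some initial law of $Z$, and along it $M/L$ has a positive limit. But $\dphi\T(s)\varphi_2=e^{-(1+\theta)s}$, so the limit in the first assertion is strictly positive by Lemma \ref{lem:div}. This is a contradiction.
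\end{proof}

\begin{remark}
For $\kappa>0$ and finite pairs, take $F=1$ and $G(x)=x\wedge1$ in Proposition \ref{prop:lln}. This shows that $N^{-\alpha}$ times the number of alleles present, integrated over $[0,T]$, converges in law to $a_\kappa^{-1}\int_0^T\Lambda(Z(s))\,ds$.
\end{remark}

\section{Stationary distributions}\label{sec:stat}

For finite $N$, some state of the ranked chain can be reached in one step from every state, because $\theta+\alpha>0$. So there is a unique stationary law $\mu_K^N$ on $\Ni$. Convergence of the transition matrices gives $\mu_K^N\Rightarrow\mu_\infty^N$ as $K\to\infty$. By Section 6 of \cite{CDERS}, $X_K^\infty$ has a unique stationary law $\mu_K^\infty$, and $\mu_K^N\Rightarrow\mu_K^\infty$ as $N\to\infty$. Their Theorem 6.2 states that $\mu_K^\infty\Rightarrow\PD$. We refine it by the generator approach to Stein's method \citep{B90}, which \cite{GR21} used for $\alpha=0$.

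\begin{theorem}\label{thm:stat}
Let $0\le\alpha<1$ and $\theta>-\alpha$. For all $N$ and $K$ (one of which may be infinite) and all $n\ge1$,
\[
\sup_{f\in\Sn_n}|\mu_K^N(f)-\PD(f)|\le C(\alpha,\theta)\Big(\frac n{(N\wedge K)^{1-\alpha}}+\frac{n^3}{N\wedge K}\Big).
\]
If $\alpha>0$, $N\wedge K\to\infty$ and $K/N\to\kappa$, then for $f\in\Sn_n$,
\[
L^{1-\alpha}[\mu_K^N(f)-\PD(f)]\to c_\kappa\bar\Lambda\sum_{k=2}^n\frac1{\lambda_k}\int\dphi f^{(k)}\,d\PD(\theta+\alpha,\alpha).
\]
\end{theorem}

\begin{proof}
As before, it suffices to consider finite pairs. Let $\psi:=\sum_{k=2}^n\lambda_k^{-1}f^{(k)}$. Then $\B\psi=\PD(f)-f$ by Lemma \ref{lem:dual}, and $|\dphi\psi|\le Cn$ by Lemma \ref{lem:deriv}. Since $\mu_K^N(\A\psi)=0$, Lemma \ref{lem:gen} gives
\[
\mu_K^N(f)-\PD(f)=\mu_K^N(R\,\dphi\psi)+O(n^3/M).
\]
We have $\mu_K^N(R)\le CM^{\alpha-1}$, by Proposition \ref{prop:rare} applied to the stationary chain if $\alpha>0$, and by Lemma \ref{lem:coef} if $\alpha=0$. This proves the bound, and shows that $\mu_K^N\Rightarrow\PD$ as $M\to\infty$. For the limit, apply \eqref{eq:Rlimit} to the stationary chains, with $t=1$ and $F=\dphi\psi$. It gives $L^{1-\alpha}\mu_K^N(R\,\dphi\psi)\to c_\kappa\PD(\Lambda\,\dphi\psi)$, and \eqref{eq:tilt} concludes the proof.
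\end{proof}

When $h$ is the indicator of a partition, Theorem \ref{thm:stat} gives the first correction to the Ewens--Pitman sampling formula. For example, the expected homozygosity in equilibrium is
\[
\mu_K^N(\varphi_2)=\frac{1-\alpha}{1+\theta}+\frac{c_\kappa\,\Gamma(1+\theta)}{(1+\theta)\Gamma(1-\alpha)\Gamma(\theta+\alpha)}\,L^{\alpha-1}+o(L^{\alpha-1}).
\]
For $\alpha=0$ and $K=\infty$, the chain is the classical infinite-allele model with mutation probability $\theta/(2N)$. The theorem then bounds the total variation distance from the Ewens sampling formula by $Cn^3/N$. The bound of \cite{GR21} for this model, which has explicit constants, is of order $n^3(\log N)^{3/2}N^{-1/2}$.

\end{document}
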